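\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Eel}{\mathcal{E}_{\rm elast}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\tU}{\widetilde U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
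\numberwithin{equation}{section}

\title[Geometrically Nonlinear Inclusions in Arbitrary Dimension]{Minimal Energy for Compatible and Incompatible Geometrically Nonlinear Inclusions in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least energy of an inclusion of given volume in a frame-indifferent two-well model with surface tension. We determine its scaling in every dimension, for compatible and incompatible wells, and among all Sobolev deformations. The estimates are sharp simultaneously in the volume, in the size of the transformation strain and in its distance from compatibility. In the plane we also find the exact energy per unit volume and the order of the remainder. In higher dimensions we show that the corresponding formula can fail at arbitrarily small strains, and we give a sign condition which decides its validity near compatible strains that change the volume. The lower scaling bound is obtained by testing with divergence-free stress fields which are almost free of compression.
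\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of placing a prescribed volume of a new elastic phase inside an infinite parent phase at least cost. The cost is the sum of the area of the phase boundary and of a \emph{geometrically nonlinear} elastic energy. Its dependence on the volume determines the barrier to nucleation in a martensitic transformation.

In geometrically linear elasticity the scaling of this cost was found by Kn\"upfer and Kohn \cite{KK}. Akramov, Kn\"upfer, Kru\v{z}\'{\i}k and R\"uland \cite{AKKR} obtained a nonlinear counterpart under four restrictions: the dimension is two, the transformation preserves area, all competitors are bi-Lipschitz with a fixed constant, and the constants depend on the transformation strain in an unspecified way. Our first aim is to remove these restrictions. Our second aim is to decide whether, as in the linear theory, a homogeneously strained thin plate has the least possible energy per unit volume.

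\subsection{Model and statement of results}

Let $n\geq2$. The parent phase is stress-free on $\SO(n)$ and the new phase on $\SO(n)F$, where $\det F>0$. For a phase indicator $\chi$ and a deformation $v$ we set
\begin{align*}
\EE[\chi,v]&:=\int_{\R^n}|\nabla\chi|+\Eel[\chi,v],\\
\Eel[\chi,v]&:=\int_{\R^n}(1-\chi)\dist^2(\nabla v,\SO(n))+\chi\dist^2(\nabla v,\SO(n)F).
\end{align*}
The admissible class is $\Ad:=BV(\R^n,\{0,1\})\times H^1_{\rm loc}(\R^n,\R^n)$, so that $v$ need be neither Lipschitz nor injective. The ground state energy at volume $\mu>0$ is
\[
E_F(\mu):=\inf\Big\{\EE[\chi,v]\ :\ (\chi,v)\in\Ad,\ \int_{\R^n}\chi=\mu\Big\}.
\]
We fix $m>1$ and assume throughout that the singular values of $F$ satisfy
\[
m^{-1}\leq\lambda_1\leq\dots\leq\lambda_n\leq m .
\]
The constants implicit in $\lesssim$ and $\sim$ depend \emph{only on $n$ and $m$}. We write
\begin{gather*}
U:=\diag(\lambda_1,\dots,\lambda_n),\qquad
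\tU:=\diag\big(\min\{\lambda_1,1\},1,\dots,1,\max\{\lambda_n,1\}\big),\\
\delta:=|U-\Id|,\qquad \kappa:=|U-\tU| .
\end{gather*}
Thus $\delta=\dist(F,\SO(n))$ is the size of the strain. The number $\kappa$ is the distance from $F$ to the set of \emph{compatible} matrices $Q+b\otimes\nu$ with $Q\in\SO(n)$ and $b,\nu\in\R^n$, see Lemma~\ref{lem-compat}. Our main result is the following.

\begin{theorem}[Scaling of the ground state energy]\label{thm-main}
For all $n\geq2$, all $F$ as above and all $\mu>0$,
\[
E_F(\mu)\ \sim\ \mu^{\frac{n-1}{n}}+(\delta\mu)^{\frac{2n-2}{2n-1}}+\kappa^2\mu .
\]
The upper bound is realized by orientation-preserving bi-Lipschitz deformations whose constants depend only on $n$ and $m$.
\end{theorem}

If $n=2$ and $\det F=1$, then $\kappa=0$, and we recover the exponents $\frac12$ and $\frac23$ of \cite[Theorem 1.1]{AKKR} without the bi-Lipschitz hypothesis. In three dimensions the large volume exponent for $F\notin\SO(3)$ is $\frac45$ if $\lambda_2=1$, and it is $1$ otherwise. Some dependence of the constants on $m$ is necessary. For $F=\diag(1,\Lambda)$, a fine laminate of $\diag(1,\pm\Lambda)$ inside a disc shows that $E_F(1)$ stays bounded as $\Lambda\to\infty$.

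A thin, homogeneously strained plate has elastic energy $\kappa^2$ per unit volume. In the plane this coefficient is exact, and we can identify the order of what remains.

\begin{theorem}[Exact bulk term in two dimensions]\label{thm-2d}
Let $n=2$. For all $F$ as above and all $\mu>0$,
\[
E_F(\mu)-\kappa^2\mu\ \sim\ \mu^{\frac12}+\big(\delta(\lambda_2-\lambda_1)\big)^{\frac13}\mu^{\frac23}.
\]
\end{theorem}

In higher dimensions the optimality of the plate depends on a sign.

\begin{theorem}[Bulk term in higher dimensions]\label{thm-nd}
Let $n\geq3$ and $d:=\det\tU$. There is $c=c(n,m)>0$ such that the following holds.
\begin{enumerate}
\item If $(d-1)(U-\tU)$ is positive semidefinite and $\kappa\leq c|d-1|$, then for all $\mu>0$
\[
E_F(\mu)-\kappa^2\mu\ \sim\ \mu^{\frac{n-1}{n}}+(\delta\mu)^{\frac{2n-2}{2n-1}} .
\]
\item If $(d-1)(U-\tU)$ is not positive semidefinite, then $\limsup_{\mu\to\infty}E_F(\mu)/\mu<\kappa^2$.
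\end{enumerate}
\end{theorem}

For $n=3$, case (ii) means that $(\lambda_2-1)(\lambda_1\lambda_3-1)<0$. This happens arbitrarily close to the identity, although plates give the optimal bulk term in the linearized theory \cite{Kha,Kohn}. For $n\geq 3$ and outside case (i), we determine the bulk coefficient only up to a constant factor. We do not address optimal shapes or the sharp prefactors of the sublinear terms.

\subsection{Ideas of the proof}

The lower bound in Theorem \ref{thm-main} rests on the inequality
\begin{equation}\label{one-sided}
2(\Id-\sym B)=(B-\Id)^t(B-\Id)+\Id-B^tB\ \geq\ \Id-B^tB .
\end{equation}
It says that the error made in linearizing the strain has a sign. This error is therefore harmless when it is paired with a positive semidefinite stress. We construct divergence-free stresses which pull on the inclusion and whose negative part is small in $L^\infty$. The negative part is then absorbed by an $L^1$ bound on the error, which we derive from null Lagrangians.

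We use two such stresses. The first pulls in one direction, and its cost is controlled by the perimeter. The second pulls in two directions, and its cost is controlled by the volume. It comes from a truncated solution of a Monge--Amp\`ere equation. Both detect only directions which $F$ shortens. To detect directions which $F$ lengthens, we apply them in the deformed configuration. There a degree argument takes the place of invertibility.

The upper bound is given by a lens. For Theorems \ref{thm-2d} and \ref{thm-nd}(i) we bound the excess over $\kappa^2\mu$ from below by the energy for the compatible strain $\tU$. For Theorem \ref{thm-nd}(ii) we fill a lens with a laminate of higher order.

\subsection{Relation to the literature}

The exponents in Theorem \ref{thm-main} and the lens construction are those of the linear theory \cite{KK,Kha}. The closest nonlinear result is \cite{AKKR}, which combines the covering argument of \cite{KK} with the segment rigidity of Conti and Schweizer \cite{CS}. As is pointed out in \cite{AKKR}, the rigidity estimates of \cite{CC,JL} would give access to higher dimensions if the full second gradient of $v$ were penalized. Our proof uses neither segment rigidity nor second gradients. We do take from these works the idea of complementing a one-sided length bound by the same bound for the inverse deformation.

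For \emph{strongly} incompatible wells, a lower bound that is linear in $\mu$ follows from the rigidity estimates of \cite{CM,DS}, with an unspecified dependence on $F$. We refer to \cite{Sv,DKMS} for conditions which imply strong incompatibility. Here only the absence of rank-one connections is needed, and the dependence on $\kappa$ is optimal. Nucleation with several variants or at a boundary has been studied in linearized and gauge-free models in \cite{KKO,BG,RT,TZ}.

Solutions of the periodic Monge--Amp\`ere equation were used as test functions for positive tensor fields by Serre \cite{Se}; see \cite{GRS} for related estimates. Our truncation is the regularization of Lasry and Lions \cite{LL}. The lower bounds in Section \ref{sec-bulk} are instances of the translation method, cf.\ \cite{Kohn}.

\subsection{Notation}

We write $|A|$ for the Frobenius norm, $A:B$ for the associated scalar product, and $\MM$ for the centered Hardy--Littlewood maximal operator. Symmetric matrices are ordered as quadratic forms. For a matrix $V$ and a set $N$, the field $V_N$ equals $V$ on $N$ and $\Id$ elsewhere. A \emph{stress} is a field $\sigma\in L^\infty(\R^n,\R^{n\times n}_{\rm sym})$ with $\dv\sigma=0$ in distributions. We use the cut-off $\zeta(s):=\min\{1,(2-|s|)_+\}$.

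By the singular value decomposition and a rotation of coordinates, we may and do assume that $F=U$. For a given pair $(\chi,v)$ we abbreviate
\[
M:=\{\chi=1\},\qquad \mu:=|M|,\qquad P:=\int_{\R^n}|\nabla\chi|,\qquad \eps:=\Eel[\chi,v],
\]
and we choose a measurable $R:\R^n\to\SO(n)$ such that $|\nabla v-RU_M|$ is pointwise minimal. Then $\eps=\int|\nabla v-RU_M|^2$.

\section{Rigidity}

In this section we reduce the nonlinear problem to a linear one with a one-sided constraint. We begin with two auxiliary lemmas. Call $(\chi,v)$ \emph{regular} if $M$ is a nonempty bounded open set with smooth boundary and $v-\id\in C_c^\infty$. In this case $R=\Id$ outside a bounded set.

\begin{lemma}[Approximation and truncation]\label{lem-approx}\mbox{}
\begin{enumerate}
\item For $(\chi,v)\in\Ad$ with $\mu>0$ and finite energy there are regular pairs whose volumes, perimeters and elastic energies converge to $\mu$, $P$ and $\eps$.
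\item Let $v-\id\in C_c^\infty$ and let $B$ be a measurable matrix field with $|B|\leq\sqrt n\,m$. Then there is $\bar v$ with $\bar v-\id\in C^\infty_c$, $|\nabla\bar v|\lesssim1$ and
\[
\int|\nabla\bar v-\nabla v|+|\nabla\bar v-\nabla v|^2\ \lesssim\ \int|\nabla v-B|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\dist(\nabla v,\SO(n))\in L^2(\R^n)$. By \cite[Theorem 3.1]{FJM}, on each ball the $L^2$ distance of $\nabla v$ from some rotation is at most $C(n)\|\dist(\nabla v,\SO(n))\|_{L^2}$. Letting the radius tend to infinity, we find $Q\in\SO(n)$ with $\nabla v-Q\in L^2(\R^n)$. By frame indifference we may take $Q=\Id$. Gradients of test functions are dense among the gradient fields in $L^2(\R^n)$. The set $M$ can be approximated in measure and in perimeter by smooth bounded sets \cite[Chapter 13]{Ma}. Finally, $\Eel^{1/2}$ is Lipschitz with respect to the $L^2$ distance of $(\chi,\nabla v)$.

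(ii): If the right-hand side vanishes, take $\bar v=v$. Otherwise let $u:=v-\id$ and $L:=4\sqrt n\,m$. The set $X:=\{\MM|\nabla u|>2L\}$ is bounded. The usual Lipschitz truncation (cf.\ \cite[Proposition A.1]{FJM}) gives a $C(n)L$-Lipschitz map $\bar u$ with $\bar u=u$ outside $X$, and
\[
|X|\lesssim\int_{\{|\nabla u|>L\}}|\nabla u|^2\lesssim\int|\nabla v-B|^2 .
\]
On $X$ we have $|\nabla\bar u-\nabla u|\lesssim1+|\nabla v-B|$. Hence a sufficiently fine mollification of $\id+\bar u$ has the required properties.
\end{proof}

By (i), all our lower bounds need only be proved for regular pairs. For such a pair, (ii) with $B=RU_M$ gives a map $\bar v$ with
\begin{equation}\label{vbar}
\bar v-\id\in C_c^\infty,\qquad|\nabla\bar v|\lesssim1,\qquad\int g^2\lesssim\eps,\quad\text{where } g:=|\nabla\bar v-RU_M| .
\end{equation}
The next lemma shows that the rotations are governed by the \emph{smaller} of the largest compression and the largest extension, that is, by
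\[
a:=\min\{(1-\lambda_1)_+,(\lambda_n-1)_+\}\ \leq\ \delta .
\]

\begin{lemma}[Control of rotations]\label{lem-rot}
Every regular pair satisfies
\[
\int|R-\Id|^2\ \lesssim\ a\mu+\sqrt{\mu\eps}+\eps .
\]
\end{lemma}

\begin{proof}
Let $S_2(G):=\sum_{i<j}(G_{ii}G_{jj}-G_{ij}G_{ji})$. We set
\begin{align*}
W&:=\diag(\min\{\lambda_i,1\}),&\Phi(A)&:=S_2(\Id-A)&&\text{if }a=(\lambda_n-1)_+,\\
W&:=\diag(\max\{\lambda_i,1\}),&\Phi(A)&:=(\det A)\,S_2(\Id-A^{-t})&&\text{otherwise.}
\end{align*}
In both cases $|W-U|\lesssim a$, and $\Phi$ is an affine combination of minors. In the second case this follows from Jacobi's formula for the minors of an inverse. Moreover $\Phi(\Id)=0$ and $D\Phi(\Id)=0$. Hence $\int\Phi(\nabla\bar v)=0$, and $|D\Phi(A)|\lesssim|A-\Id|$ for $|A|\lesssim1$. Since $(RW_M)^{-t}=RW_M^{-1}$, Lemma \ref{lem-S2} gives $\Phi(RW_M)\gtrsim|R-\Id|^2$ in both cases. Therefore
\begin{align*}
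\int|R-\Id|^2&\lesssim\int\Phi(RW_M)-\Phi(\nabla\bar v)\lesssim\int(g+a\chi)\big(|R-\Id|+\chi+g\big)\\
&\lesssim\eps^{\frac12}\|R-\Id\|_{L^2}+a\mu+\sqrt{\mu\eps}+\eps ,
\end{align*}
and we conclude by Young's inequality.
\end{proof}

We can now state the main estimate of this section. The choices $V=U$ and $V=U^{-1}$ correspond to the reference and to the deformed configuration.

\begin{lemma}[One-sided rigidity]\label{lem-rig}
There is $c_0=c_0(n,m)\in(0,1)$ with the following property. Let $(\chi,v)$ be regular with $\eps\leq c_0\mu$, and let $V\in\{U,U^{-1}\}$. Then there are a coordinate cube $\QQ$, a measurable set $N\subset\QQ$ and a bounded symmetric matrix field $\Sigma$ vanishing outside $\QQ$ such that
\begin{enumerate}
\item $|N|\sim\mu$, and $N$ is covered by countably many balls whose radii satisfy $\sum_jr_j^{n-1}\lesssim P$;
\item $2\Sigma\geq\chi_N(\Id-V^2)$;
\item $\int|\Sigma|\lesssim\delta\mu+\sqrt{\mu\eps}$, and $\int|\Sigma_{ii}|\lesssim(|V_{ii}-1|+a)\mu+\sqrt{\mu\eps}$ for each $i$;
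\item $\big|\int\sigma:\Sigma\,\big|\lesssim\eps^{\frac12}\|\sigma\|_{L^2(\QQ)}+\eps\|\sigma\|_{L^\infty}$ for every stress $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will define $N$ and a rotation field $\hat R$ with $\int|\hat R-\Id|^2\lesssim\int|R-\Id|^2$, and set
\[
\Sigma:=\Id-\sym(\hat RV_N).
\]
Then (ii) follows from \eqref{one-sided}. Since $2(\Id-\sym\hat R)=(\hat R-\Id)^t(\hat R-\Id)$, we also have
\[
|\Sigma|\lesssim|\hat R-\Id|^2+\delta\chi_N,\qquad|\Sigma_{ii}|\leq|\hat R-\Id|^2+|V_{ii}-1|\chi_N .
\]
Hence (iii) follows from (i) and Lemma \ref{lem-rot}. It remains to arrange (i) and (iv). Let $\bar v$ be as in \eqref{vbar}. Choose a ball outside which $\chi=0$, $R=\Id$ and $\bar v=\id$, and let $\QQ$ contain this ball and its image under $\bar v$.

\medskip
\emph{Step 1: The reference configuration.} For $V=U$ let $N:=M$ and $\hat R:=R$. The boxing inequality \cite{Gu} states that a smooth bounded open set of perimeter $P$ is covered by balls with $\sum_j r_j^{n-1}\leq C(n)P$. This is (i). For a stress $\sigma$ we have $\int\sigma:(\nabla\bar v-\Id)=0$. Thus $\int\sigma:\Sigma=\int\sigma:(\nabla\bar v-RU_M)$, which gives (iv).

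\medskip
\emph{Step 2: Injectivity outside a small set.} Let $X_1:=\{\det\nabla\bar v<\frac12m^{-n}\}$. On this set $g\gtrsim1$, so that $|X_1|\lesssim\eps$. Let $X_2$ be the $\sigma$-compact set of those $x$ for which $\bar v(x)$ has more than one preimage. The map $\bar v$ has degree one. Hence a regular value with $k$ preimages of negative Jacobian has $2k+1$ preimages in total, and $2k+1\leq3k$ unless $k=0$. By Sard's theorem and the area formula,
\[
|X_2\setminus X_1|\lesssim\int_{X_2}|\det\nabla\bar v|\leq3\int_{\{\det\nabla\bar v<0\}}|\det\nabla\bar v|\lesssim|X_1| .
\]
So $\Omega:=\R^n\setminus(X_1\cup X_2)$ satisfies $|\R^n\setminus\Omega|\lesssim\eps$. On $\Omega$ the map $\bar v$ is injective, and
\begin{equation}\label{inverse}
\det\nabla\bar v\sim1,\qquad|(\nabla\bar v)^{-t}-RU_M^{-1}|\lesssim g .
\end{equation}

\medskip
\emph{Step 3: The deformed configuration.} For $V=U^{-1}$ let $N:=\bar v(M\cap\Omega)$. Define $\hat R(\bar v(x)):=R(x)$ for $x\in\Omega$, and $\hat R:=\Id$ outside $\bar v(\Omega)$. A change of variables gives the bound on $\int|\hat R-\Id|^2$ and, for small $c_0$, also $|N|\sim\mu$. Since $\bar v$ is Lipschitz, the covering of $M$ from Step 1 yields the required covering of $N$.

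By mollification it suffices to prove (iv) for smooth $\sigma$. By the Piola identity, the field $(\sigma\circ\bar v)\cof\nabla\bar v$ is divergence-free. Testing it with $\bar v-\id$ and using the symmetry of $\sigma$, we get
\[
\int_{\R^n}(\sigma\circ\bar v):\big((\det\nabla\bar v)\Id-\cof\nabla\bar v\big)=0 .
\]
The set $\R^n\setminus\Omega$ contributes at most $C\eps\|\sigma\|_{L^\infty}$ in absolute value. On $\Omega$ the integrand equals $(\sigma\circ\bar v):(\Id-(\nabla\bar v)^{-t})\det\nabla\bar v$. By \eqref{inverse}, its integral over $\Omega$ differs from
\[
\int_\Omega(\sigma\circ\bar v):(\Id-RU_M^{-1})\det\nabla\bar v=\int_{\R^n}\sigma:\Sigma
\]
by at most $C\int_\Omega|\sigma\circ\bar v|\,g\det\nabla\bar v\lesssim\eps^{1/2}\|\sigma\|_{L^2(\QQ)}$. This proves (iv).
\end{proof}

\section{Lower Bounds for the Elastic Energy}

The goal of this section is the following scale-invariant inequality. It is global and has no smallness assumption, so no localization argument will be needed afterwards.

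\begin{proposition}[Lower bound on the elastic energy]\label{prp-low}
Every $(\chi,v)\in\Ad$ with $\mu>0$ satisfies
\[
\Eel[\chi,v]\ \gtrsim\ \delta^2\mu^2P^{-\frac n{n-1}}+\kappa^2\mu .
\]
\end{proposition}

Each of the two terms comes from one stress. We construct these first.

\begin{lemma}[Uniaxial stress]\label{lem-uni}
Let $N\subset\R^n$ be covered by balls $B_{r_j}(x_j)$ with $\sum_jr_j^{n-1}\leq\ell^{n-1}$, and let $\theta\in(0,1)$. Then there is a stress $\sigma=\phi\,e_1\otimes e_1+\tau$ with
\[
\chi_N\leq\phi\leq1,\qquad\|\tau\|_{L^\infty}\leq\theta,\qquad\|\sigma\|_{L^2(\R^n)}\leq C(n,\theta)\,\ell^{\frac n2}.
\]
\end{lemma}

\begin{proof}
Let $\rho\geq\ell$, and denote by $x'$ the projection of $x$ onto $e_1^\perp$. We set
\[
\phi(x):=\sup_j\ \chi_{\{|x'-x_j'|\leq r_j\}}\,\zeta\Big(\frac{(x-x_j)\cdot e_1}{\rho}\Big).
\]
Then $\chi_N\leq\phi\leq\chi_T$ and $|\p_1\phi|\leq\rho^{-1}\chi_T$, where $T$ is a union of cylinders with $|T|\lesssim\rho\ell^{n-1}$. Let
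\[
\eta:=\frac{\chi_{B_\rho}}{|B_\rho|},\qquad k(z):=\frac{z}{n|B_1|}\big(|z|^{-n}-\rho^{-n}\big)_+,\qquad h:=k*\p_1\phi .
\]
The field $k$ is a gradient, and $\dv k$ is the Dirac mass at the origin minus $\eta$. Hence $\p_ih_j=\p_jh_i$ and $\dv h=\p_1(\phi-\eta*\phi)$. We define
\[
\tau:=-(\eta*\phi)\,e_1\otimes e_1-\big(e_1\otimes h+h\otimes e_1-h_1\Id\big).
\]
The last bracket has divergence $(\dv h)e_1$, so $\dv\sigma=0$. The integral of $|z|^{1-n}$ over a set of measure $|T|$ is at most $C|T|^{1/n}$. Thus
\[
\|\tau\|_{L^\infty}\lesssim\rho^{-n}|T|+\rho^{-1}|T|^{\frac1n}\lesssim(\ell/\rho)^{\frac{n-1}n}.
\]
Since $\|k\|_{L^1}\lesssim\rho$, Young's convolution inequality gives $\|\sigma\|_{L^2}\lesssim|T|^{1/2}$. It remains to take $\rho$ to be a large multiple of $\ell$, depending on $n$ and $\theta$.
\end{proof}

In the next lemma the linear dependence on $t$ is essential. It produces the optimal power of $\kappa$ in Proposition \ref{prp-low}.

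\begin{lemma}[Biaxial stress]\label{lem-bi}
Let $N$ be a subset of positive measure of a coordinate cube $\QQ\subset\R^n$, and let $t\geq1$. Then there is $H\in L^\infty(\R^n,\R^{2\times2}_{\rm sym})$ with $\p_1H_{i1}+\p_2H_{i2}=0$ for $i=1,2$ and
\[
0\leq H\leq Ct\,\Id,\qquad\int_\QQ|H-\Id|^2\leq Ct^2|N|,\qquad|N\cap\{\det H\geq t\}|\geq\tfrac14|N| ,
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to the plane.} It suffices to treat the case that $n=2$ and $N$ is a finite union of squares, with $\frac12$ in place of $\frac14$. Indeed, in the general case choose a finite union $N'\subset\QQ$ of coordinate cubes with $|N\triangle N'|\leq\frac18|N|$. Apply the planar result to each of the finitely many different sections of $N'$ parallel to the $(x_1,x_2)$-plane, with $H=\Id$ for empty sections. Then $\det H\geq t$ on a subset of $N$ of measure at least $\frac12|N'|-\frac18|N|\geq\frac14|N|$. In the planar case we may also enlarge $\QQ$, so that $\overline N$ lies in its interior and $|\QQ|>2t|N|$.

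\medskip
\emph{Step 2: A Monge--Amp\`ere equation.} Choose a smooth $\QQ$-periodic function $h\geq t\chi_N$ with $\int_\QQ h\leq2t|N|$. Let $\gamma:=1-|\QQ|^{-1}\int_\QQ h\in(0,1)$. By a theorem of Li \cite{Li} (see also \cite{CL}), every smooth positive periodic function of mean one is of the form $\det D^2\psi$, where $D^2\psi>0$ and $\psi-\frac12|x|^2$ is smooth and periodic. We apply this to obtain $\det D^2\psi=\gamma+h$.

Let $p,q$ be the eigenvalues of $D^2\psi$ and $\omega:=(\sqrt p-1)^2+(\sqrt q-1)^2$. The mean of $p+q$ is $2$, and $\sqrt p+\sqrt q\geq2(pq)^{1/4}\geq2\gamma$. Hence
\begin{equation}\label{omega}
\int_\QQ\omega\leq4(1-\gamma)|\QQ|\leq8t|N| .
\end{equation}
Let $K\geq32$ and $G:=\{\MM\omega\leq K/16\}$. The weak $L^1$ estimate for periodic functions gives $|\QQ\setminus G|\leq CK^{-1}\int_\QQ\omega$. We fix $K$ to be a universal multiple of $t$ such that $|\QQ\setminus G|\leq\frac12|N|$. Since $\Delta\psi\leq4+2\omega$, we have $\MM(\Delta\psi)\leq K/4$ on $G$.

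\medskip
\emph{Step 3: Touching by paraboloids.} We claim that for all $x\in G$ and $y\in\R^2$
\begin{equation}\label{touch}
w(y):=\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)\leq\tfrac K2|y-x|^2 .
\end{equation}
The mean of $w$ over $\p B_s(x)$ vanishes at $s=0$. Its derivative is $\frac s2$ times the mean of $\Delta\psi$ over $B_s(x)$. It is therefore at most $Ks^2/16$. With $r:=|y-x|$, the mean of $w$ over $B_{2r}(x)$ is thus at most $Kr^2/8$. The function $w$ is convex and nonnegative, and $B_r(y)\subset B_{2r}(x)$. So $w(y)$ is at most four times this mean, which proves \eqref{touch}.

\medskip
\emph{Step 4: Truncation.} We set
\[
\psi^+(z):=\sup_{\xi}\big\{\psi(z+\xi)-\tfrac K2|\xi|^2\big\},\qquad
\psi_K(x):=\inf_z\big\{\psi^+(z)+\tfrac K2|x-z|^2\big\}.
\]
The function $\psi^+$ is finite and convex, and $\psi_K\geq\psi$. As an infimal convolution of convex functions, $\psi_K$ is convex. As an infimum of affine functions, $\psi_K-\frac K2|x|^2$ is concave. Hence $\psi_K\in C^{1,1}$ and $0\leq D^2\psi_K\leq K\Id$. For $x\in G$, the choice $z=x-\nabla\psi(x)/K$ and \eqref{touch} show that $\psi_K(x)=\psi(x)$. Therefore $D^2\psi_K=D^2\psi$ almost everywhere on $G$.

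The field $H:=\cof D^2\psi_K$ is divergence-free and has the same eigenvalues as $D^2\psi_K$. In particular $\det H\geq t$ almost everywhere on $N\cap G$, which is at least half of $N$. On $G$ we have $p,q\leq K/4$, and so $|H-\Id|^2\leq K\omega$. With \eqref{omega} we obtain
\[
\int_\QQ|H-\Id|^2\leq K\int_\QQ\omega+2K^2|\QQ\setminus G|\leq Ct^2|N| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp-low}]
We may assume that the pair is regular. By the isoperimetric inequality, $\mu\lesssim P^{n/(n-1)}$. Since also $\kappa\leq\delta\lesssim1$, there is nothing to prove if $\eps>c_0\mu$. So we assume $\eps\leq c_0\mu$, and Lemma \ref{lem-rig} applies.

\medskip
\emph{Step 1: The first term.} We may assume that $\delta>0$ and, by the isoperimetric inequality, that $\eps\leq\delta^2\mu$. For at least one $V\in\{U,U^{-1}\}$ some diagonal entry equals $1-\alpha$ with $\alpha\sim\delta$. We relabel the coordinates so that this entry is $V_{11}$. Lemma \ref{lem-rig}(ii) and (iii) give $\Sigma_{11}\geq\frac\alpha2\chi_N$ and $\int|\Sigma|\lesssim\delta\mu$. Let $\sigma$ be the stress of Lemma \ref{lem-uni}, with $\ell^{n-1}\sim P$. For small $\theta=\theta(n,m)$,
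\[
\int\sigma:\Sigma\geq\frac\alpha2|N|-\theta\int|\Sigma|\gtrsim\delta\mu .
\]
Since $\eps\leq\mu\lesssim\ell^n$, Lemma \ref{lem-rig}(iv) yields $\delta\mu\lesssim\eps^{1/2}\ell^{n/2}+\eps\lesssim\eps^{1/2}\ell^{n/2}$. This is the bound by the first term.

\medskip
\emph{Step 2: The second term.} We may assume that $\kappa>0$ and $\eps\leq\kappa^2\mu$. By definition,
\[
\kappa^2=\sum_{i\geq2}(1-\lambda_i)_+^2+\sum_{i\leq n-1}(\lambda_i-1)_+^2\sim(1-\lambda_2)_+^2+(\lambda_{n-1}-1)_+^2 .
\]
So for at least one $V\in\{U,U^{-1}\}$ the two smallest diagonal entries are $1-\alpha_1$ and $1-\alpha_2$ with $\alpha_1\geq\alpha_2\gtrsim\kappa$. Here $\alpha_1$ is $1-\lambda_1$ or $1-\lambda_n^{-1}$, and in both cases $a\lesssim\alpha_1$. We relabel the coordinates so that these entries are $V_{11}$ and $V_{22}$. By Lemma \ref{lem-rig}(ii) and (iii), the upper left $2\times2$ block $\Sigma'$ of $\Sigma$ satisfies
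\[
\Sigma'\geq\tfrac12\chi_N\diag(\alpha_1,\alpha_2),\qquad\int\tr\Sigma'\lesssim\alpha_1\mu .
\]
Take $H$ from Lemma \ref{lem-bi}. Let $\sigma$ be the stress with upper left block $H-\Id$ and all other entries zero. Since $H\geq0$,
\[
H:\Sigma'\geq\tfrac12\chi_N(\alpha_1H_{11}+\alpha_2H_{22})\geq\chi_N\sqrt{\alpha_1\alpha_2\det H}.
\]
We choose $t=C_1\alpha_1/\alpha_2$ with $C_1=C_1(n,m)$ large. Then
\[
\int\sigma:\Sigma\geq\tfrac14\sqrt{t\alpha_1\alpha_2}\,|N|-\int\tr\Sigma'\geq\alpha_1\mu .
\]
Lemma \ref{lem-rig}(iv) now gives $\alpha_1\mu\lesssim t(\sqrt{\mu\eps}+\eps)\lesssim\frac{\alpha_1}{\alpha_2}\sqrt{\mu\eps}$. Hence $\eps\gtrsim\alpha_2^2\mu\gtrsim\kappa^2\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\subsection{Proof of the lower bound in Theorem \ref{thm-main}}

For $\Lambda\geq0$, the isoperimetric inequality and minimization in $P$ give
\begin{equation}\label{optimize}
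P+\Lambda^2\mu^2P^{-\frac n{n-1}}\ \gtrsim\ \mu^{\frac{n-1}n}+(\Lambda\mu)^{\frac{2n-2}{2n-1}} .
\end{equation}
The lower bound follows from Proposition \ref{prp-low} and \eqref{optimize} with $\Lambda=\delta$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm-main}}\label{sec-upper}

We use a version of the lens of \cite{KK,AKKR}. Let $\nu$ be a unit vector and write $x=x'+s\nu$ with $x'\perp\nu$. Let $\rho\geq C_0\mu^{1/n}$, where $C_0=C_0(n,m)$ is large. We set
\[
h(x'):=T\Big(1-\frac{|x'|}\rho\Big)_+,\qquad M:=\{|s|<h(x')\},\qquad w(x):=\zeta\Big(\frac s\rho\Big)\max\big\{-h(x'),\min\{s,h(x')\}\big\}.
\]
Here $T\sim\mu\rho^{1-n}$ is chosen so that $|M|=\mu$. For large $C_0$ we have $T\leq\rho$. The function $w$ is Lipschitz and supported in $B_{3\rho}$, and
\begin{equation}\label{lens}
P\lesssim\rho^{n-1},\qquad\nabla w=\nu\ \text{ in }M,\qquad|\nabla w|\lesssim\frac\mu{\rho^n}\ \text{ outside }M,\qquad\int|\nabla w-\chi\nu|^2\lesssim\frac{\mu^2}{\rho^n}.
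\end{equation}
By Lemma \ref{lem-compat} there is $Q\in\SO(n)$ with $Q\tU=\Id+b\otimes\nu$, where $|\nu|=1$ and $|b|\leq2\delta$. We use this $\nu$ and define $v(x):=x+w(x)b$.

\medskip
\emph{Estimates:} In $M$ we have $|\nabla v-QU|=\kappa$. Outside $M$ we have $|\nabla v-\Id|\leq2\delta|\nabla w|$. Thus $\EE[\chi,v]\leq\kappa^2\mu+C(\rho^{n-1}+\delta^2\mu^2\rho^{-n})$. The choice $\rho=\max\{C_0\mu^{1/n},(\delta\mu)^{2/(2n-1)}\}$ gives
\begin{equation}\label{upper}
E_F(\mu)\leq\kappa^2\mu+C\Big(\mu^{\frac{n-1}n}+(\delta\mu)^{\frac{2n-2}{2n-1}}\Big).
\end{equation}

\medskip
\emph{Invertibility:} The Jacobian $\det\nabla v=1+b\cdot\nabla w$ equals $\det\tU\geq m^{-1}$ in $M$. For large $C_0$ it is at least $\frac12$ outside $M$. So $v$ maps each line parallel to $b$ onto itself, increasingly and with slope at least $\frac1{2m}$. Since $|\nabla v|\lesssim1$, it is bi-Lipschitz with a constant depending only on $n$ and $m$. \qed

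\section{Proof of Theorems \ref{thm-2d} and \ref{thm-nd}}\label{sec-bulk}

For the lower bounds we compare with the compatible strain $\tU$. Given a regular pair, we set
\[
Z:=R^t\nabla v-\tU_M .
\]
Then $\int|Z|^2$ is at least the elastic energy of the pair for the strain $\tU$. Since $|\tU-\Id|\sim\delta$, Proposition \ref{prp-low} gives
\begin{equation}\label{Zlow}
\int|Z|^2\gtrsim\delta^2\mu^2P^{-\frac n{n-1}} .
\end{equation}

\subsection{Proof of Theorem \ref{thm-2d}}

If $\lambda_1\leq1\leq\lambda_2$, then $\kappa=0$ and $\lambda_2-\lambda_1\sim\delta$, so Theorem \ref{thm-main} applies. Otherwise, after relabeling the coordinates,
\[
U=\diag(1+tf,1+f),\qquad\tU=\diag(1,1+f)\qquad\text{with }f>-1,\ t\in(0,1].
\]
Here $\kappa=t|f|$, $|f|\sim\delta$ and $\Lambda^2:=(1-t)f^2\sim\delta(\lambda_2-\lambda_1)$.

For a regular pair we apply Lemma \ref{lem-transl} pointwise, with $\chi f$ in place of $f$. Since $\int\det(\nabla v-\Id)=0$, we obtain
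\begin{equation}\label{transl}
\int|\nabla v-RU_M|^2\geq\kappa^2\mu+(1-t)\int|Z|^2 .
\end{equation}
Together with \eqref{Zlow} and \eqref{optimize}, this proves the lower bound.

For the upper bound take the lens of Section \ref{sec-upper} with $\nu=e_2$. Let $\psi$ be the Newtonian potential with $\Delta\psi=\chi$, and let $v:=\id+f\nabla\psi$. Then $\nabla v-\Id\in L^2$, so again $\int\det(\nabla v-\Id)=0$. We now use the rotation field $R=\Id$. Then $Z=f(D^2\psi-\chi\,e_2\otimes e_2)$ is symmetric and trace-free. By Lemma \ref{lem-transl} equality holds in \eqref{transl}, whose left-hand side is at least $\Eel[\chi,v]$. By Plancherel's theorem and \eqref{lens},
\[
\int|Z|^2=2f^2\int\frac{\xi_1^2}{|\xi|^2}|\hat\chi(\xi)|^2\,d\xi\leq2f^2\int|\nabla w-\chi e_2|^2\lesssim\frac{f^2\mu^2}{\rho^2}.
\]
Thus $E_F(\mu)\leq\kappa^2\mu+C(\rho+\Lambda^2\mu^2\rho^{-2})$. We conclude by taking $\rho=\max\{C_0\mu^{1/2},(\Lambda\mu)^{2/3}\}$. \qed

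\subsection{Proof of Theorem \ref{thm-nd}(i)}

The upper bound is \eqref{upper}. If $d=1$, then $\kappa=0$ and Theorem \ref{thm-main} applies. So let $d\neq1$. We claim that for every regular pair and every index $i$ with $\tU_{ii}=1$,
\begin{equation}\label{sign}
(d-1)\int_MZ_{ii}\leq C\int|Z|^2 .
\end{equation}
To see this, consider
\begin{align*}
\Psi(A)&:=\det A-|(\cof A)e_i|-|Ae_i|+1\\
&\ \leq\det A-(\cof A)_{ii}-A_{ii}+1 .
\end{align*}
The function $\Psi$ is frame-indifferent. The second line is a null Lagrangian which vanishes at $\Id$. Let $B\in\{\Id,\tU\}$, so that $B_{ii}=1$. For $|Y|\lesssim1$ we have, up to errors of order $|Y|^2$,
\[
\det(B+Y)=\det B\Big(1+\sum_j\frac{Y_{jj}}{B_{jj}}\Big),\qquad
|\cof(B+Y)e_i|=\det B\Big(1+\sum_{j\neq i}\frac{Y_{jj}}{B_{jj}}\Big)
\]
and $|(B+Y)e_i|=1+Y_{ii}$. Hence $\Psi(B+Y)\geq(\det B-1)Y_{ii}-C|Y|^2$.

Let $\bar v$ be given by Lemma \ref{lem-approx}(ii) for the field $R\tU_M$, and let $Y:=R^t\nabla\bar v-\tU_M$. Then $|Y|\lesssim1$ and
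\[
0\geq\int\Psi(\nabla\bar v)=\int\Psi(\tU_M+Y)\geq(d-1)\int_MY_{ii}-C\int|Y|^2 .
\]
Since $\int|Y-Z|+|Y-Z|^2\lesssim\int|Z|^2$, this proves \eqref{sign}.

Now let $\beta_i:=(U-\tU)_{ii}/(d-1)$. By assumption $0\leq\beta_i\leq c$. Moreover, $\beta_i\neq0$ implies $\tU_{ii}=1$. For small $c$ we therefore obtain from \eqref{sign}
\[
\eps=\int|Z-\chi(U-\tU)|^2=\kappa^2\mu+\int|Z|^2-2\sum_i\beta_i(d-1)\int_MZ_{ii}\geq\kappa^2\mu+\frac12\int|Z|^2 .
\]
The assertion follows from \eqref{Zlow} and \eqref{optimize}. \qed

\subsection{Proof of Theorem \ref{thm-nd}(ii)}

In this subsection constants may depend on $F$. If $\lambda_1\geq1$ or $\lambda_n\leq1$, then $(d-1)(U-\tU)\geq0$. The hypothesis thus implies that $\lambda_1<1<\lambda_n$, that $d=\lambda_1\lambda_n$, and that $\lambda:=\lambda_i$ satisfies
\begin{equation}\label{wrongsign}
(\lambda-1)(d-1)<0
\end{equation}
for some $1<i<n$. We use laminates of finite order, that is, probability measures on matrices obtained from a Dirac mass by finitely many splittings along rank-one segments.

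\medskip
\emph{Step 1: Reduction to a laminate.} It suffices to find a laminate of finite order with atoms $A_j$, weights $p_j$ and barycenter $\Id+b\otimes\nu$, together with labels $k_j\in\{0,1\}$, such that
\begin{equation}\label{goal}
\sum_jp_j\dist^2(A_j,\SO(n)U^{k_j})<\kappa^2\sum_jp_jk_j .
\end{equation}
Indeed, take a lens of unit volume and $v=\id+wb$ as in Section \ref{sec-upper}. The elastic energy outside the lens is $O(\rho^{-n})$. By \cite[Lemma 3.2]{MS}, we can replace $v$ inside the lens by a Lipschitz map with the same boundary values whose gradient is arbitrarily close to $A_j$ on disjoint sets of measure $p_j$. Let $\chi=k_j$ on these sets and $\chi=0$ elsewhere. Then approximate $\{\chi=1\}$ in measure by a finite union of cubes. For large $\rho$ we obtain a pair in $\Ad$ with $\eps<\kappa^2\mu$. A dilation by $r$ multiplies $\eps$ and $\mu$ by $r^n$, and $P$ only by $r^{n-1}$. This gives the assertion.

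We order the coordinates so that the first three entries of $U$ are $\lambda_1,\lambda_n,\lambda$. If we extend $3\times3$ matrices by the identity, each further direction $l$ adds at most $(\lambda_l-1)^2\sum_jp_jk_j$ to the left of \eqref{goal}, and exactly this amount to the right. So we may assume that $U=\diag(U',\lambda)\in\R^{3\times3}$ with $U':=\diag(\lambda_1,\lambda_n)$, and that $\kappa=|\lambda-1|$.

\medskip
\emph{Step 2: Planar stress-free laminates.} Let $[z]$ be the matrix of multiplication by $z\in\mathbb C$. Every $A\in\R^{2\times2}$ can be written uniquely as $A=[y]+[z]U'$. We set
\[
\theta(A):=\frac{\det A-1}{d-1},\qquad\mathcal O:=\{A\ :\ |y|<1-\theta(A),\ |z|<\theta(A)\}.
\]
The set $\mathcal O$ is open and invariant under left multiplication by $\SO(2)$. By \v{S}ver\'ak's description of the two-well hull \cite{Sv} (see also \cite{Mu}), each $A\in\mathcal O$ is the barycenter of a laminate of finite order supported in $\SO(2)\cup\SO(2)U'$. The second well has mass $\theta(A)$, because the determinant is affine along rank-one lines.

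We claim that $\mathcal O$ contains a matrix $A'=\Id+b'\otimes\nu'$. Note that $1+d<\tr U'$. For $r<1$ close to $1$ we can therefore define
\[
A:=\frac r2\big(\Id+[e^{i\varphi}]U'\big),\qquad\cos\varphi=\frac{1+d}{\tr U'}\Big(\frac2{r^2}-1\Big).
\]
Then $\det A=\frac{1+d}2$, so $\theta(A)=\frac12$ and $A\in\mathcal O$. As $r\to1$,
\[
\det(A^tA-\Id)=(\det A)^2-|A|^2+1\ \to\ \tfrac14\big((1+d)^2-(\tr U')^2\big)<0 .
\]
So for $r$ close to $1$ the singular values of $A$ lie on opposite sides of $1$. The claim follows from Lemma \ref{lem-compat}(i).

\medskip
\emph{Step 3: Splitting out of the plane.} The matrix $A_0:=\diag(A',1)$ differs from $\Id$ by a matrix of rank one. Let $D:=\det A'>0$ and $\beta:=|(A')^{-t}e_1|^2$. For a fixed $\eta>0$ consider the rank-one line
\[
A_s:=A_0+s\,A_0^{-t}(e_1-\eta e_3)\otimes(e_1+\eta e_3).
\]
Along it,
\[
A_s^tA_s=A_0^tA_0+2s(e_1\otimes e_1-\eta^2e_3\otimes e_3)+s^2(\beta+\eta^2)(e_1+\eta e_3)\otimes(e_1+\eta e_3).
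\]
For small $|s|$ there are rotations $Q_s$, depending smoothly on $s$, with $Q_0=\Id$ and
\[
A_s=Q_s\begin{pmatrix}A_s'&c_s\\0&q_s\end{pmatrix},\qquad A'_s\in\mathcal O,\quad c_s\in\R^2,\quad q_s>0 .
\]
Comparing the blocks of $A_s^tA_s$, we find
\begin{equation}\label{expand}
c_s=O(s^2),\qquad q_s=1-\eta^2s+\tfrac12\beta\eta^2s^2+O(s^3),\qquad\det A_s'=D(1+\beta s)+O(s^2).
\end{equation}
We split the block $A_s'$ as in Step 2, keeping $Q_s$, $c_s$ and $q_s$ fixed, and we label each atom by the planar well to which its block belongs. The label $1$ then has mass $\theta_s:=\theta(A_s')$. The energy of this laminate is at most
\[
|c_s|^2+(1-\theta_s)(q_s-1)^2+\theta_s(q_s-\lambda)^2=\kappa^2\theta_s+\Gamma(s),
\]
where $\Gamma(s):=|c_s|^2+(q_s-1)^2-2(\lambda-1)\theta_s(q_s-1)$. By \eqref{expand},
\[
\frac{\Gamma(s)+\Gamma(-s)}2=s^2\eta^2\Big(\eta^2+\beta(1+D)\frac{\lambda-1}{d-1}\Big)+O(s^3).
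\]
In view of \eqref{wrongsign}, this is negative if we choose first $\eta$ and then $s>0$ small. We split $A_0$ into $A_s$ and $A_{-s}$ with equal weights, and then split these as above. The resulting laminate satisfies \eqref{goal}. \qed

\appendix

\section{Some Facts from Linear Algebra}

We record three elementary statements on matrices. The first is classical, cf.\ \cite{BJ}.

\begin{lemma}[Compatible strains]\label{lem-compat}\mbox{}
\begin{enumerate}
\item Let $A\in\R^{2\times2}$ have positive determinant and singular values $s_1\leq1\leq s_2$. Then $QA=\Id+b\otimes\nu$ for some $Q\in\SO(2)$, with $|\nu|=1$ and $|b|=s_2-s_1$.
\item There is $Q\in\SO(n)$ with $Q\tU=\Id+b\otimes\nu$, $|\nu|=1$ and $|b|\leq2\delta$. The distance from $F$ to the compatible matrices is $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\det(QA-\Id)=s_1s_2+1-\tr(QA)$. The trace takes every value in $[-s_1-s_2,s_1+s_2]$, and $1+s_1s_2\leq s_1+s_2$. So the determinant vanishes for some $Q$. For this $Q$ we get $|QA-\Id|^2=(s_2-s_1)^2$.

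(ii): The first claim is (i) in the $(e_1,e_n)$-plane. It shows that the distance is at most $\kappa$. A compatible matrix is isometric on a hyperplane, so its singular values satisfy $s_1\leq1\leq s_n$ and $s_i=1$ for $1<i<n$. The vector of ordered singular values is a $1$-Lipschitz function of the matrix, and hence the distance is at least $\kappa$.
\end{proof}

\begin{lemma}[A minor inequality for contractions]\label{lem-S2}
Let $R\in\SO(n)$, and let $W$ be symmetric with $m^{-1}\Id\leq W\leq\Id$. Then $S_2(\Id-RW)\gtrsim|R-\Id|^2$.
\end{lemma}

\begin{proof}
We have
\[
S_2(\Id-RW)=S_2\big(\Id-\sym(RW)\big)+\tfrac12|\skw(RW)|^2 .
\]
Both terms are nonnegative, since $\sym(RW)\leq\Id$. Let $J:=\skw R$. Then $\sym(R^tJ)=J^tJ$, so that $\skw(RW):J=\tr(WJ^tJ)\geq m^{-1}|J|^2$. Hence $|\skw(RW)|\geq m^{-1}|J|$. If all rotation angles of $R$ are at most $\frac{5\pi}6$ in modulus, then $|J|\gtrsim|R-\Id|$ and we are done.

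Otherwise $R$ has an invariant plane on which it rotates by an angle $\varphi$ with $\cos\varphi<0$ and $|\sin\varphi|\leq\frac12$. For unit vectors $x$ in this plane, $x\cdot RWx=R^tx\cdot Wx\leq\frac12$. So $\Id-\sym(RW)$ has two eigenvalues which are at least $\frac12$, and the first term is at least $\frac14$.
\end{proof}

\begin{lemma}[Planar translation inequality]\label{lem-transl}
Let $f>-1$, $t\in[0,1]$, $R\in\SO(2)$ and $Z\in\R^{2\times2}$. Then $A:=R(\diag(1,1+f)+Z)$ satisfies
\[
|A-R\diag(1+tf,1+f)|^2+2t\det(A-\Id)\geq t^2f^2+(1-t)|Z|^2 .
\]
Equality holds if $R=\Id$ and $Z$ is symmetric and trace-free.
\end{lemma}

\begin{proof}
We write a matrix $G$ as the map $z\mapsto G_+z+G_-\bar z$ on $\mathbb C$. Then $|G|^2=2|G_+|^2+2|G_-|^2$ and $\det G=|G_+|^2-|G_-|^2$. We regard $R$ as a unit complex number and set $r:=1-\bar R$ and $s:=f/2$. The left-hand side equals
\[
2|Z_+-ts|^2+2|Z_--ts|^2+2t|Z_++r+s|^2-2t|Z_--s|^2 .
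\]
Expanding and using $2\operatorname{Re}r=|r|^2$, we see that this is
\[
t^2f^2+(1-t)|Z|^2+t\big(2|Z_+|^2+2|Z_++r|^2+f|r|^2\big).
\]
The last bracket is at least $(1+f)|r|^2\geq0$, and it vanishes if $r=Z_+=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKR} I. Akramov, H. Kn\"upfer, M. Kru\v{z}\'{\i}k and A. R\"uland, \emph{Minimal energy for geometrically nonlinear elastic inclusions in two dimensions}, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024), 769--792; arXiv:2207.13746.

\bibitem{BJ} J. M. Ball and R. D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. 100 (1987), 13--52.

\bibitem{BG} P. Bella and M. Goldman, \emph{Nucleation barriers at corners for cubic-to-tetragonal phase transformation}, arXiv:1311.5870.

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

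\bibitem{CM} N. Chaudhuri and S. M\"uller, \emph{Rigidity estimate for two incompatible wells}, Calc. Var. Partial Differential Equations 19 (2004), 379--390.

\bibitem{CC} M. Chermisi and S. Conti, \emph{Multiwell rigidity in nonlinear elasticity}, SIAM J. Math. Anal. 42 (2010), 1986--2012.

\bibitem{CS} S. Conti and B. Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. 59 (2006), 830--868.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Simple proof of two-well rigidity}, C. R. Math. Acad. Sci. Paris 343 (2006), 367--370.

\bibitem{DKMS} G. Dolzmann, B. Kirchheim, S. M\"uller and V. \v{S}ver\'ak, \emph{The two-well problem in three dimensions}, Calc. Var. Partial Differential Equations 10 (2000), 21--40.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

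\bibitem{GRS} A. Guerra, B. Rai\c{t}\u{a} and M. Schrecker, \emph{Compensation phenomena for concentration effects via nonlinear elliptic estimates}, arXiv:2112.10657.

\bibitem{Gu} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{JL} R. L. Jerrard and A. Lorent, \emph{On multiwell Liouville theorems in higher dimension}, Adv. Calc. Var. 6 (2013), 247--298.

\bibitem{Kha} A. G. Khachaturyan, \emph{Theory of Structural Transformations in Solids}, Wiley, 1983.

\bibitem{KK} H. Kn\"upfer and R. V. Kohn, \emph{Minimal energy for elastic inclusions}, Proc. R. Soc. A 467 (2011), 695--717.

\bibitem{KKO} H. Kn\"upfer, R. V. Kohn and F. Otto, \emph{Nucleation barriers for the cubic-to-tetragonal phase transformation}, Comm. Pure Appl. Math. 66 (2013), 867--904.

\bibitem{Kohn} R. V. Kohn, \emph{The relaxation of a double-well energy}, Contin. Mech. Thermodyn. 3 (1991), 193--236.

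\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Li} Y. Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990), 233--271.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mu} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, in: Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{MS} S. M\"uller and V. \v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003), 715--742.

\bibitem{RT} A. R\"uland and A. Tribuzio, \emph{On scaling laws for multi-well nucleation problems without gauge invariances}, arXiv:2206.05164.

\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

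\bibitem{Sv} V. \v{S}ver\'ak, \emph{On the problem of two wells}, in: Microstructure and Phase Transition, IMA Vol. Math. Appl. 54, Springer, 1993, 183--189.

\bibitem{TZ} A. Tribuzio and K. Zemas, \emph{Energy barriers for boundary nucleation in a two-well model without gauge invariances}, arXiv:2403.04567.

\end{thebibliography}

\end{document}
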